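\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sG}{\mathscr{G}}
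\newcommand{\sH}{\mathscr{H}}
\newcommand{\Rees}{\mathscr{R}}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Hilbert functions, families, and integral dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mixed multiplicities, projective degrees, Segre numbers, semicontinuity, integral dependence}

\begin{abstract}
We give short proofs of the theorems of Cid-Ruiz, Polini and Ulrich on the semicontinuity of mixed multiplicities, projective degrees and Segre numbers, and of their criterion for integral dependence.
The first two follow from identities of Hilbert functions over a discrete valuation ring.
The other two follow from the formula $e(I+\mm^N)=\sum_i c_i(I)N^{d-i}$ for $N\gg0$, which we derive from the Artin--Rees lemma.
The formula removes the flatness, finite type, equidimensionality and height hypotheses from the theorem on Segre numbers.
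It also reduces the criterion of Polini, Trung, Ulrich and Validashti to the classical theorem of Rees.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is \emph{how multiplicities vary in families} and \emph{how they detect integral dependence}.
For ideals of finite colength both questions have classical answers: the Hilbert--Samuel multiplicity is upper semicontinuous, and it detects integral dependence by a theorem of Rees \cite{Rees}.
For arbitrary ideals its place is taken by the Segre numbers of Gaffney and Gassler \cite{GG} or, algebraically, by the multiplicity sequence of Achilles and Manaresi \cite{AM}.
Gaffney and Gassler answered both questions for analytic spaces.
Polini, Trung, Ulrich and Validashti \cite{PTUV} settled the second one for local rings.
Cid-Ruiz, Polini and Ulrich \cite{CPU} then proved three semicontinuity theorems over a Noetherian base and a further criterion for integral dependence.

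We reprove these four results, Theorems A, B, D and E of \cite{CPU}, at full strength and under the same letters.
We use no result of \cite{CPU} or \cite{PTUV}, and we never choose a general element.
The remaining lettered theorem of \cite{CPU} describes polar and Segre cycles and is used there to prove Theorem~E.
We neither need it nor reprove it; our Theorem~\ref{thmC} is a different statement that takes over its role.

\medskip
\noindent 1.1. \textbf{Mixed multiplicities and projective degrees in families.}
\smallskip

Let $A$ be a Noetherian ring, $\sT$ a finitely generated standard $\ZZ_{\ge0}^p$-graded $A$-algebra, and $\sM$ a finitely generated $\ZZ^p$-graded $\sT$-module.
Write $e_\bn^\sM(\pp)$ for the mixed multiplicity of type $\bn$ of the fiber $\sM\otimes_A\kappa(\pp)$.
It is read as $0$ or $\infty$ when $|\bn|$ is, respectively, larger or smaller than the dimension of the relevant support of that fiber.

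\begin{headthm}\label{thmA}
For every $\bn\in\ZZ_{\ge0}^p$, the function $e_\bn^\sM:\Spec(A)\to\ZZ\cup\{\infty\}$ is upper semicontinuous.
\end{headthm}

Next let $f_0,\dots,f_s\in A[x_0,\dots,x_r]$ be forms of one degree $\delta>0$.
For each $\pp\in\Spec(A)$ their images define a rational map $\mathcal F(\pp):\PP^r_{\kappa(\pp)}\dashrightarrow\PP^s_{\kappa(\pp)}$.

\begin{headthm}\label{thmB}
The following are lower semicontinuous functions of $\pp\in\Spec(A)$:
\begin{enumerate}
\item[\rm(i)] the degree of the image of $\mathcal F(\pp)$, read as $0$ if the image has dimension less than $r$;
\item[\rm(ii)] the projective degrees $d_i(\mathcal F(\pp))$, for $0\le i\le r$;
\item[\rm(iii)] the $j$-multiplicity of the ideal generated by the images of $f_0,\dots,f_s$.
\end{enumerate}
\end{headthm}

As in \cite{CPU}, generic freeness and Nagata's criterion reduce both theorems to a comparison of two fibers.
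The difficulty is that an inequality between Hilbert polynomials in several variables does not pass to their leading coefficients.
In \cite{CPU} it is overcome by enlarging the residue field and cutting with sequences that are filter-regular on both fibers at once.
We observe instead that the \emph{difference} of the two Hilbert functions is itself a Hilbert function.
The tool is the familiar passage to a discrete valuation ring, which \cite{CPU} uses only for Theorem~E.

\medskip
\noindent 1.2. \textbf{Segre numbers and integral dependence.}
\smallskip

Let $(R,\mm)$ be a Noetherian local ring of dimension $d$.
An ideal $I$ has a multiplicity sequence $\bc(I)=(c_0(I),\dots,c_d(I))$, whose entries $c_1,\dots,c_d$ are its Segre numbers.
It also has polar multiplicities $m_i(I)$, and one puts $\nu_0=m_0$ and $\nu_i=m_i+c_i$ for $i\ge1$.
The definitions are recalled in Sections \ref{sec:formula} and \ref{sec:integral}.
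Our main tool expresses $\bc(I)$ through ordinary multiplicities.

\begin{headthm}\label{thmC}
For all $N\gg0$ we have $\;e(I+\mm^N)=\sum_{i=0}^d c_i(I)\,N^{d-i}$.
\end{headthm}

Comparing two polynomials at large $N$ is the same as comparing their coefficients lexicographically.
So statements about Hilbert--Samuel multiplicities become statements about Segre numbers.
For instance, the main theorem of \cite{PTUV} follows from Rees' theorem in a few lines (Corollary~\ref{cor:rees}).
One more exact sequence gives the next result, in which $o(I)=\sup\{\beta\mid I\subseteq\mm^\beta\}$.

\begin{headthm}\label{thmD}
Let $R$ be equidimensional and universally catenary, and let $I\subseteq J$ be proper ideals with $o(I)=o(J)$.
If $I$ satisfies the $\sG$-parameter condition generically {\rm(}Setup~\ref{setup:polar}{\rm)}, then these conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $J$ is integral over $I$;
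\item[\rm(ii)] $m_i(I)=m_i(J)$ for $0\le i\le d-1$;
\item[\rm(iii)] $\nu_i(I)=\nu_i(J)$ for $0\le i\le d$.
\end{enumerate}
\end{headthm}

For the last theorem, let $A\to R$ be any homomorphism of Noetherian rings that has a section $R\to A$, with kernel $Q$.
Let $S(\pp)$ be the localization of $R\otimes_A\kappa(\pp)$ at the maximal ideal generated by $Q$.
Fix an integer $d$ with $\dim S(\pp)\le d$ for all $\pp$.
Multiplicity sequences are taken in degree $d$, so they vanish where $\dim S(\pp)<d$.

\begin{headthm}\label{thmE}
For every ideal $I\subseteq R$, the function $\pp\mapsto\bc(IS(\pp))\in\ZZ_{\ge0}^{d+1}$ is upper semicontinuous for the lexicographic order.
If each $IS(\pp)$ has positive height, then so is the function $\pp\mapsto\big(c_1(IS(\pp)),\dots,c_d(IS(\pp))\big)$.
\end{headthm}

Theorem E of \cite{CPU} is the second assertion, under the extra hypotheses that $R$ is flat and of finite type over $A$ with equidimensional fibers of dimension $d$.
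Its proof there rests on the description of Segre cycles and on a specialization theorem for hypersurface sections modeled on \cite[Theorem 3.3]{PTUV}.
Cid-Ruiz and Cutkosky \cite{CC} recently reproved the latter theorem using the geometry of blow-ups.
Our proof needs neither ingredient.

The closest precedent for Theorem~\ref{thmC} that we know is in singularity theory.
The formulas of L\^e and Iomdine, as generalized by Massey \cite[Chapter 4]{Massey}, use L\^e numbers to compute the Milnor number of a function plus high powers of coordinates.
Massey deduces from them the lexicographic semicontinuity of L\^e numbers, so the idea of obtaining such a statement from a polynomial in a large exponent is his.
We know of no earlier occurrence of Theorem~\ref{thmC} for arbitrary ideals, or of its proof by the Artin--Rees lemma.

\section{Preliminaries and notation}

All rings are commutative and Noetherian, and $\ell$ denotes length.
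For an $A$-module $L$ and $\pp\in\Spec(A)$, we put $L(\pp)=L\otimes_A\kappa(\pp)$.

Let $M$ be a finitely generated $\ZZ^p$-graded module over a standard $\ZZ_{\ge0}^p$-graded algebra over a field.
In large degrees its Hilbert function $H_M$ is a polynomial $P_M$.
The degree $r$ of $P_M$ is the dimension of the relevant support of $M$, and its leading form is $\sum_{|\bn|=r}e_\bn(M)\,\mathbf t^\bn/\bn!$ with integers $e_\bn(M)\ge0$ \cite[Theorem 4.1]{HHRT}.
Set $e_\bn(M)=0$ for $|\bn|>r$ and $e_\bn(M)=\infty$ for $|\bn|<r$, where $r=-1$ if $P_M=0$.
Leading forms with nonnegative coefficients cannot cancel.
Hence, for three such modules, possibly over different fields,
\begin{equation}\label{eq:add}
H_M=H_{M'}+H_{M''}\quad\Longrightarrow\quad e_\bn(M)=e_\bn(M')+e_\bn(M'')\ge e_\bn(M')\quad\text{for all }\bn.
\end{equation}

A function $f$ from $\Spec(A)$ to a totally ordered set is \emph{upper semicontinuous} if all the sets $\{f\ge s\}$ are closed.
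Reversing the order gives lower semicontinuity.
We use Nagata's criterion in the following form.

\begin{lemma}\label{lem:nagata}
The function $f$ is upper semicontinuous if it has these two properties:
\begin{enumerate}
\item[\rm(G)] for every prime $\qq$, it is constant on a nonempty open subset of $V(\qq)$;
\item[\rm(S)] $f(\pp)\ge f(\qq)$ whenever $\pp\supsetneq\qq$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V(\qq)$ be an irreducible component of the closure of $\Sigma=\{f\ge s\}$.
Then $\Sigma\cap V(\qq)$ is dense in $V(\qq)$, so it meets the open set given by (G).
That set contains $\qq$, so $\qq\in\Sigma$.
By (S), $V(\qq)\subseteq\Sigma$.
\end{proof}

\begin{remark}\label{rem:tools}
Two standard facts help to verify these properties.

(a) For (G) we may replace $A$ by the domain $A/\qq$ and invert any nonzero element.
By generic freeness \cite[Theorem 24.1]{Mat}, we may then assume that a given finitely generated module over a finitely generated $A$-algebra is $A$-free.
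If the module is graded, its components are projective.
All fibers of a finitely generated projective module over a domain have the same dimension.

(b) Given $\pp\supsetneq\qq$, there is a homomorphism from $A$ to a discrete valuation ring $V$ whose maximal ideal and zero ideal contract to $\pp$ and $\qq$ \cite[7.1.7]{EGA}.
Hilbert functions are unchanged by field extensions.
So to compare the Hilbert functions at $\pp$ and $\qq$, we may take $A=V$, $\pp=(\pi)$ and $\qq=0$.
\end{remark}

\section{Mixed multiplicities of fibers}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We apply Lemma~\ref{lem:nagata}.
By Remark~\ref{rem:tools}(a), for (G) we may assume that $A$ is a domain and $\sM$ is $A$-free.
Then all fibers have the same Hilbert function.

For (S), take $A=V$ as in Remark~\ref{rem:tools}(b).
Every finitely generated $V$-module $L$ satisfies
\[
\dim_{\kappa(\pp)}L(\pp)=\dim_{\kappa(\qq)}L(\qq)+\dim_{\kappa(\pp)}(0:_L\pi),
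\]
as one sees on the cyclic modules $V$ and $V/(\pi^j)$.
Applied to the graded components of $\sM$, this gives
\[
H_{\sM(\pp)}=H_{\sM(\qq)}+H_{(0:_\sM\pi)}.
\]
Since $0:_\sM\pi$ is a finitely generated graded module over $\sT(\pp)$, \eqref{eq:add} yields $e_\bn^\sM(\pp)\ge e_\bn^\sM(\qq)$.
\end{proof}

\section{Specializations of rational maps}

\begin{setup}
Let $S=A[x_0,\dots,x_r]$ and $I=(f_0,\dots,f_s)$, where the $f_j$ are forms of degree $\delta>0$.
For an $A$-algebra $C$, put $I_C=I\cdot C[x_0,\dots,x_r]$ and
\[
B_C=\bigoplus_{v,n\ge0}[I_C^v]_{n+v\delta},\qquad F_C=\bigoplus_{v\ge0}[I_C^v]_{v\delta}.
\]
These $C$-algebras are standard bigraded and standard graded, respectively.
For $C=\kappa(\pp)$ they are the coordinate rings of the graph and of the image of $\mathcal F(\pp)$, and their Hilbert polynomials have degree at most $r$.
Thus $d_i(\mathcal F(\pp))=e_{(r-i,i)}(B_{\kappa(\pp)})$, and the number in Theorem~\ref{thmB}(i) is $e_r(F_{\kappa(\pp)})$.
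\end{setup}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We apply Lemma~\ref{lem:nagata} with the order reversed.
For (G) we may assume that $A$ is a domain and $\gr_I(S)$ is $A$-free.
Then every graded component of every $S/I^v$ is projective.
The dimension of $[I_{\kappa(\pp)}^v]_j$ is $\dim S_j(\pp)-\dim\,[S/I^v]_j(\pp)$, so it does not depend on $\pp$.

For (S), take $A=V$ with fraction field $K$ and residue field $\kk$.
The components of $B_V$ are finitely generated and torsion-free, hence free.
So $B_V\otimes_V\kk$ has the same Hilbert function as $B_V\otimes_VK=B_K$.
If $Z$ is the kernel of the natural surjection $B_V\otimes_V\kk\to B_\kk$, then
\[
H_{B_K}=H_{B_\kk}+H_Z.
\]
The same argument applies to $F$ in place of $B$.
Now \eqref{eq:add} proves (i) and (ii).

Over any field, the $j$-multiplicity of an ideal generated by forms of degree $\delta$ in a polynomial ring is $\delta$ times the projective degree $d_0$ of the associated map \cite[Theorem 5.3]{KPU}.
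Hence (iii) follows from (ii), as in \cite{CPU}.
\end{proof}

\section{Segre numbers from Hilbert--Samuel multiplicities}\label{sec:formula}

Let $I$ and $Q$ be ideals of a ring $R$, not necessarily local.
The bigraded ring $\sH=\gr_Q(\gr_I(R))$ has components
\[
\sH_{v,n}=(Q^nI^v+I^{v+1})/(Q^{n+1}I^v+I^{v+1}).
\]
Apply the Artin--Rees lemma in the Rees algebra $\Rees(I)=\bigoplus_vI^v$ to the submodule $I\Rees(I)$ and the ideal $Q\Rees(I)$.
It gives one integer $\gamma\ge1$ such that
\begin{equation}\label{eq:AR}
Q^{n+\gamma}I^v\cap I^{v+1}\subseteq Q^nI^{v+1}\qquad\text{for all }v,n\ge0.
\end{equation}

\begin{lemma}\label{lem:filtration}
For $N\ge\gamma$ and $k\ge1$, the module $R/(I+Q^N)^k$ has a finite filtration whose factors are the $\sH_{v,n}$ with $Nv+n<Nk$, each occurring once.
\end{lemma}
\begin{proof}
For $0\le v\le k$, put $F_v=\sum_{j=v}^kQ^{N(k-j)}I^j\subseteq I^v$.
Then $F_0=(I+Q^N)^k$ and $F_k=I^k$.
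For $v<k$ we have $F_v=Q^{N(k-v)}I^v+F_{v+1}$, and \eqref{eq:AR} gives
\[
Q^{N(k-v)}I^v\cap I^{v+1}\subseteq Q^{N(k-v-1)}I^{v+1}\subseteq F_{v+1}.
\]
Hence $F_v\cap I^{v+1}=F_{v+1}$, and the sequence
\[
0\to I^{v+1}/F_{v+1}\to I^v/F_v\to I^v/(Q^{N(k-v)}I^v+I^{v+1})\to0
\]
is exact.
The $Q$-adic filtration of its last term has the factors $\sH_{v,n}$ with $n<N(k-v)$.
Now let $v$ run from $0$ to $k-1$.
\end{proof}

\begin{setup}\label{setup:segre}
Let $(R,\mm)$ be local, take $Q=\mm$, and fix $d\ge\dim R$.
For an ideal $\mathfrak a$ of finite colength, put $e(\mathfrak a)=\lim_k d!\,\ell(R/\mathfrak a^k)/k^d$.
Likewise, $e(\mm;L)$ is the multiplicity of a module $L$ in degree $d$.
Following \cite{AM}, the sequence $\bc(I)$ is defined by
\begin{equation}\label{eq:defc}
\sum_{v'\le v,\;n'\le n}\ell(\sH_{v',n'})=\sum_{i=0}^d c_i(I)\frac{v^in^{d-i}}{i!\,(d-i)!}+(\text{lower terms})\qquad(v,n\gg0).
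\end{equation}
The unit ideal is allowed, and then all of these numbers are $0$.
Fixing $v$ and letting $n\to\infty$ in \eqref{eq:defc}, additivity of multiplicities gives
\begin{equation}\label{eq:c0}
c_0(I)=e(\mm;R/I^v)\qquad(v\gg0).
\end{equation}
\end{setup}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We work in Setup~\ref{setup:segre}.
The Hilbert series of a finitely generated bigraded $\sH$-module is a finite sum, with repetitions allowed, of series
\begin{equation}\label{eq:term}
\frac{s^at^b}{(1-s)^i(1-t)^j}\qquad(i,j\ge0).
\end{equation}
This well-known fact (compare \cite{Stanley}) follows by induction on dimension.
Indeed, a prime filtration reduces it to the case of a bigraded domain $D=\sH/\mathfrak P$.
If $D$ is a field, its series is $1$.
Otherwise $D$ has a nonzero element $x$ of degree $(1,0)$ or $(0,1)$, and its series is that of $D/xD$ divided by $1-s$ or $1-t$.

Write the series of $\sH$ in this way.
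The term \eqref{eq:term} counts, up to a shift, the monomials in $i$ variables of degree $(1,0)$ and $j$ variables of degree $(0,1)$.
Its contribution to the left side of \eqref{eq:defc} is
\[
\binom{v-a+i}{i}\binom{n-b+j}{j}=\frac{v^in^j}{i!\,j!}+(\text{lower terms}).
\]
Now fix $N\ge\gamma$.
By Lemma~\ref{lem:filtration}, $\ell(R/(I+\mm^N)^k)=\sum_{Nv+n<Nk}\ell(\sH_{v,n})$.
To this sum the same term contributes the number of $(\alpha,\beta)\in\ZZ_{\ge0}^i\times\ZZ_{\ge0}^j$ with $N(|\alpha|+a)+|\beta|+b<Nk$.
As $k\to\infty$, that number is asymptotic to the volume of the simplex $N|\alpha|+|\beta|\le Nk$, namely
\[
N^j\,\frac{k^{i+j}}{(i+j)!}.
\]
Since $\ell(R/(I+\mm^N)^k)=O(k^d)$, every term has $i+j\le d$.
The first count then shows that exactly $c_i(I)$ terms have exponents $(i,d-i)$.
The second shows that each of them adds $N^{d-i}$ to $e(I+\mm^N)$, and that the other terms add nothing.
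\end{proof}

\begin{example}
Let $I=(x^2,xy^a)\subset\kk[[x,y]]$ with $a\ge1$.
The Newton polygon shows that $e(I+\mm^N)=N+2a$ for $N\gg0$, so $\bc(I)=(0,1,2a)$.
For $a=1,2$ these are the values listed in \cite[Example 6.9]{CPU}.
\end{example}

\section{Integral dependence and families}\label{sec:integral}

Until \S\ref{subsec:lex}, $(R,\mm)$ is local of dimension $d$.
We use two classical facts.
First, $\overline I=\bigcap_N\overline{I+\mm^N}$ for every ideal $I$ \cite[Corollary 6.8.5]{HS}.
Second, let $\mathfrak a\subseteq\mathfrak b$ be $\mm$-primary.
If $\mathfrak b$ is integral over $\mathfrak a$, then $e(\mathfrak a)=e(\mathfrak b)$.
By Rees' theorem \cite{Rees}, the converse holds if $R$ is formally equidimensional, and hence if $R$ is equidimensional and universally catenary \cite[Theorem 31.7]{Mat}.

The next corollary recovers \cite[Theorem 4.2]{PTUV}, one direction of which is due to Ciuperc\u a \cite{Ciu}.
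It also gives \cite[Corollary 6.5]{CPU} without any hypothesis on $R$.

\begin{corollary}\label{cor:rees}
Let $I\subseteq J$ be proper ideals.
Then $\bc(I)\ge_\lex\bc(J)$, with equality if $J$ is integral over $I$.
If $R$ is equidimensional and universally catenary, then equality holds only in that case.
\end{corollary}
\begin{proof}
For every $N\ge1$ we have $e(I+\mm^N)\ge e(J+\mm^N)$, with equality if $J$ is integral over $I$.
So Theorem~\ref{thmC} gives the first assertion.
If $\bc(I)=\bc(J)$, then these multiplicities agree for $N\gg0$.
Rees' theorem gives $J\subseteq\overline{I+\mm^N}$ for all large $N$, and therefore $J\subseteq\overline I$.
\end{proof}

\begin{setup}\label{setup:polar}
Let $I$ be a nonzero proper ideal and $\delta=o(I)$, so that $1\le\delta<\infty$.
For $v,n\gg0$ the following lengths are polynomials (see \cite[\S8]{KT}):
\begin{align*}
b_I(v,n)&:=\ell(I^v/\mm^nI^v)=\sum_{i=0}^d m_i(I)\frac{v^in^{d-i}}{i!\,(d-i)!}+(\text{lower terms}),\\
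g_I(v,n)&:=\ell\big(I^v/(\mm^nI^v+I^{v+1})\big)=\sum_{i=1}^d c_i(I)\frac{v^{i-1}n^{d-i}}{(i-1)!\,(d-i)!}+(\text{lower terms}).
\end{align*}
The first line defines the polar multiplicities, and the second comes from \eqref{eq:defc} by taking differences in $v$.
For fixed $n\gg0$ we have $b_I(v,n)\le\ell(R/\mm^n)\,g_I(v,n)=O(v^{d-1})$, because $g_I(v,n)$ is at least the number of generators of $I^v$.
For fixed $v\gg0$ we have $m_0(I)=e(\mm;I^v)$.
Together with \eqref{eq:c0}, these observations give
\begin{equation}\label{eq:ends}
m_d(I)=0\qquad\text{and}\qquad m_0(I)+c_0(I)=e(\mm).
\end{equation}

Let $W$ be the quotient of $\sG=\gr_\mm(\Rees(I))$ by the ideal generated by the image of $I$ in $\sG_{0,\delta}=\mm^\delta/\mm^{\delta+1}$.
Thus
\[
W_{v,n}=\mm^nI^v/(\mm^{n+1}I^v+\mm^{n-\delta}I^{v+1})\qquad(n\ge\delta).
\]
In the terminology of \cite{CPU}, $I$ \emph{satisfies the $\sG$-parameter condition generically} if $\dim\operatorname{BiProj}(W)<d-1$, that is, if $\deg P_W<d-1$.
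\end{setup}

The following weak form of \cite[Proposition 5.8]{CPU} is all that we need.

\begin{proposition}\label{prop:defect}
Put $\varepsilon_i(I)=\nu_i(I)-\delta\,m_{i-1}(I)$ for $1\le i\le d$.
Then $(\varepsilon_1(I),\dots,\varepsilon_d(I))\ge_\lex0$, with equality if $I$ satisfies the $\sG$-parameter condition generically.
\end{proposition}
\begin{proof}
Since $I\subseteq\mm^\delta$, for $n\ge\delta$ there is an exact sequence
\[
0\to K_{v,n}\to\frac{I^{v+1}}{\mm^{n-\delta}I^{v+1}}\to\frac{I^v}{\mm^nI^v}\to\frac{I^v}{\mm^nI^v+I^{v+1}}\to0,
\qquad K_{v,n}=\frac{\mm^nI^v\cap I^{v+1}}{\mm^{n-\delta}I^{v+1}}.
\]
So for $v,n\gg0$,
\begin{align*}
\ell(K_{v,n})&=b_I(v+1,n-\delta)-b_I(v,n)+g_I(v,n)\\
&=\sum_{i=1}^d\varepsilon_i(I)\frac{v^{i-1}n^{d-i}}{(i-1)!\,(d-i)!}+(\text{lower terms}).
\end{align*}
The displayed form of degree $d-1$ is therefore nonnegative for $v,n>0$.
Taking $n/v$ large shows that the first nonzero $\varepsilon_i(I)$, if there is one, is positive.

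By \eqref{eq:AR}, $\mm^{n+\gamma}I^v\cap I^{v+1}\subseteq\mm^{n-\delta}I^{v+1}$.
Hence $K_{v,n}$ embeds in $\mm^nI^v/(\mm^{n+\gamma}I^v+\mm^{n-\delta}I^{v+1})$.
The factors of the $\mm$-adic filtration of this module are quotients of $W_{v,n},\dots,W_{v,n+\gamma-1}$.
If $\deg P_W<d-1$, then $\ell(K_{v,n})$ is bounded by a polynomial of degree less than $d-1$, so every $\varepsilon_i(I)$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
If $I=0$, then $o(J)=\infty$ and $J=0$.
So we may assume Setup~\ref{setup:polar} for both ideals, with the same $\delta$.

(i) $\Rightarrow$ (ii), (iii).
Corollary~\ref{cor:rees} gives $\bc(I)=\bc(J)$.
The equalities $m_i(I)=m_i(J)$ are known \cite[Corollary 3.8]{Trung}, and here is a direct argument.
The $\Rees(I)$-module $\Rees(J)$ is finitely generated, so by the Artin--Rees lemma there is $\gamma'$ with $\mm^nJ^v\cap I^v\subseteq\mm^{n-\gamma'}I^v$ for all $v$ and all $n\ge\gamma'$.
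With $C=\Rees(J)/\Rees(I)$, we get
\[
b_I(v,n-\gamma')\le b_J(v,n)\le b_I(v,n)+\ell(C_v/\mm^nC_v).
\]
Choose $a$ such that $J^{v+a}=I^vJ^a$ for all $v$.
Then $I^aC=0$, so $C$ has a finite filtration by cyclic graded $\gr_I(R)$-modules.
Thus $\ell(C_v/\mm^nC_v)$ is at most a finite sum of shifts of $g_I$, which has degree less than $d$.
So $b_I$ and $b_J$ have the same terms of degree $d$.

For the converses we compare the invariants as in \cite{CPU}, but lexicographically.
By Corollary~\ref{cor:rees} it is enough to show that $\bc(J)\ge_\lex\bc(I)$.
Under either (ii) or (iii) we have $m_0(I)=m_0(J)$, hence $c_0(I)=c_0(J)$ by \eqref{eq:ends}.
Proposition~\ref{prop:defect} gives $\varepsilon_i(I)=0$ for all $i$, and $(\varepsilon_i(J))_i\ge_\lex0$.

(ii) $\Rightarrow$ (i).
By \eqref{eq:ends}, $m_d(I)=m_d(J)$ as well.
So $c_i(J)-c_i(I)=\varepsilon_i(J)$ for $1\le i\le d$, and $\bc(J)\ge_\lex\bc(I)$.

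(iii) $\Rightarrow$ (i).
Here $\delta\,(m_{i-1}(I)-m_{i-1}(J))=\varepsilon_i(J)$ for $1\le i\le d$.
Since $m_d=0$ for both ideals, the vector $(m_i(I)-m_i(J))_{0\le i\le d}$ is lexicographically nonnegative.
By (iii), this vector equals $\bc(J)-\bc(I)$.
\end{proof}

\subsection{Semicontinuity of Segre numbers}\label{subsec:lex}

We return to a homomorphism $A\to R$ and an ideal $Q$ with $R/Q=A$.
The local ring $S(\pp)$ has maximal ideal $QS(\pp)$ and residue field $\kappa(\pp)$.

\begin{proof}[Proof of Theorem~\ref{thmE}]
For $N,k\ge1$, put $L_{N,k}=R/(I+Q^N)^k$.
It is a quotient of $R/Q^{Nk}$, hence a finitely generated $A$-module.
Its fiber at $\pp$ is killed by a power of $Q$, so it is unchanged by localizing at the maximal ideal $QR(\pp)$.
That is, $L_{N,k}(\pp)=S(\pp)/(I+Q^N)^kS(\pp)$.
By Theorem~\ref{thmC}, for each $\pp$ and all $N\gg0$,
\begin{equation}\label{eq:fiber}
\sum_{i=0}^dc_i(IS(\pp))\,N^{d-i}=\lim_{k\to\infty}\frac{d!}{k^d}\dim_{\kappa(\pp)}L_{N,k}(\pp).
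\end{equation}
We check the two properties in Lemma~\ref{lem:nagata}.

(S) If $\pp\supseteq\qq$, then $\dim L_{N,k}(\pp)\ge\dim L_{N,k}(\qq)$ by Nakayama's lemma.
So \eqref{eq:fiber} gives $\bc(IS(\pp))\ge_\lex\bc(IS(\qq))$.

(G) The ring $\sH=\gr_Q(\gr_I(R))$ is a finitely generated $A$-algebra, so we may assume that $A$ is a domain and $\sH$ is $A$-free.
By Lemma~\ref{lem:filtration}, $L_{N,k}$ is then projective for all $N\ge\gamma$ and all $k$.
Hence, for $N\ge\gamma$, the right side of \eqref{eq:fiber} does not depend on $\pp$.
For any two primes, the polynomials on the left side thus agree for $N\gg0$, so they have the same coefficients.

This proves the first assertion.
If $IS(\pp)$ has positive height, then $c_0(IS(\pp))=0$ by \eqref{eq:c0}, and the second assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R. Achilles and M. Manaresi, \emph{Multiplicities of a bigraded ring and intersection theory}, Math. Ann. \textbf{309} (1997), 573--591.

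\bibitem{CC} Y. Cid-Ruiz and S. D. Cutkosky, \emph{Intersection product formulas and integral dependence}, arXiv:2611.06370 (2026).

\bibitem{CPU} Y. Cid-Ruiz, C. Polini, and B. Ulrich, \emph{Multidegrees, families, and integral dependence}, arXiv:2405.07000 (2024).

\bibitem{Ciu} C. Ciuperc\u a, \emph{A numerical characterization of the $S_2$-ification of a Rees algebra}, J. Pure Appl. Algebra \textbf{178} (2003), 25--48.

\bibitem{GG} T. Gaffney and R. Gassler, \emph{Segre numbers and hypersurface singularities}, J. Algebraic Geom. \textbf{8} (1999), 695--736.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

\bibitem{HHRT} M. Herrmann, E. Hyry, J. Ribbe, and Z. Tang, \emph{Reduction numbers and multiplicities of multigraded structures}, J. Algebra \textbf{197} (1997), 311--341.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

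\bibitem{KT} S. Kleiman and A. Thorup, \emph{A geometric theory of the Buchsbaum--Rim multiplicity}, J. Algebra \textbf{167} (1994), 168--231.

\bibitem{KPU} A. Kustin, C. Polini, and B. Ulrich, \emph{Blowups and fibers of morphisms}, Nagoya Math. J. \textbf{224} (2016), 168--201.

\bibitem{Massey} D. B. Massey, \emph{L\^e cycles and hypersurface singularities}, Lecture Notes in Math. 1615, Springer, 1995.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem{PTUV} C. Polini, N. V. Trung, B. Ulrich, and J. Validashti, \emph{Multiplicity sequence and integral dependence}, Math. Ann. \textbf{378} (2020), 951--969.

\bibitem{Rees} D. Rees, \emph{$\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 8--17.

\bibitem{Stanley} R. P. Stanley, \emph{Linear Diophantine equations and local cohomology}, Invent. Math. \textbf{68} (1982), 175--193.

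\bibitem{Trung} N. V. Trung, \emph{Positivity of mixed multiplicities}, Math. Ann. \textbf{319} (2001), 33--63.

\end{thebibliography}

\end{document}
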